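\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Construction of Planar Distance Oracles\\ with Subpolynomial Error Dependency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le [SODA'23] proved that undirected planar graphs have $(1+\eps)$-approximate distance oracles with $O(n\log n\,((1/\eps)^{o(1)}+\log^* n))$ space and $\log^{2+o(1)}(1/\eps)$ query time, and that the two functions of $\eps$ can be swapped. The proof composes approximate distance patterns across a recursive decomposition, fills the holes of regions with distance preserving minors, and nests the whole structure $O(\log^* n)$ times.

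We give a short proof that uses none of these steps. A vertex simply records its class at every level of the decomposition. Each record has $O(\log(1/\eps))$ bits, so all of them fit in $O(\log(1/\eps))$ words. We recover both trade-offs, for arbitrary edge weights and with $n\,\poly(\log n,1/\eps)$ construction time, and the $\log^* n$ term disappears.
\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

A \emph{$(1+\eps)$-approximate distance oracle} for an edge-weighted undirected graph $G$ answers a query $(u,v)$ with a number between $d_G(u,v)$ and $(1+\eps)d_G(u,v)$. For planar graphs, the oracles of Thorup~\cite{Thorup04} and Klein~\cite{Klein02} pay a factor $1/\eps$ in space and another in query time. Kawarabayashi, Sommer, and Thorup~\cite{KST13} nearly removed the first factor. Gu and Xu~\cite{GX19} removed the second, using space exponential in $1/\eps$. Le~\cite{Le23} then showed that both factors can be made subpolynomial at once; see Table~\ref{tab:oracles}.

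\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Space & Query time & Reference\\ \hline
$O(n\log n/\eps)$ & $O(1/\eps)$ & \cite{Thorup04,Klein02}\\ \hline
$O(n\log n\,(\eps^{-1}\log n+2^{O(1/\eps)}))$ & $O(1)$ & \cite{GX19}\\ \hline
$O(n\log n\,((1/\eps)^{o(1)}+\log^*n))$ & $\log^{2+o(1)}(1/\eps)$ & \cite{Le23}\\ \hline
$O(n\log n\,(\log^{2+o(1)}(1/\eps)+\log^*n))$ & $(1/\eps)^{o(1)}$ & \cite{Le23}\\ \hline
$O(n\log n\cdot(1/\eps)^{o(1)})$ & $\log^{2+o(1)}(1/\eps)$ & Theorem~\ref{thm:main}\\ \hline
$O(n\log n\cdot\log^{2+o(1)}(1/\eps))$ & $(1/\eps)^{o(1)}$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{The approximate oracles closest to ours. Space is counted in words.}
\label{tab:oracles}
\end{table}

The purpose of this paper is a simpler proof of Le's theorem. We obtain it in a slightly stronger form, without the $\log^* n$ terms.

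\begin{theorem}\label{thm:main}
Given $\eps\in(0,1)$ and an undirected $n$-vertex planar graph with non-negative edge weights, one can build in $O(n\,\poly(\log n,1/\eps))$ time a $(1+\eps)$-approximate distance oracle with either of the following guarantees:
\begin{itemize}
\item[(1)] $O(n\log n\cdot(1/\eps)^{o(1)})$ space and $\log^{2+o(1)}(1/\eps)$ query time;
\item[(2)] $O(n\log n\cdot\log^{2+o(1)}(1/\eps))$ space and $(1/\eps)^{o(1)}$ query time.
\end{itemize}
\end{theorem}

Here $o(1)$ refers to $\eps\to0$; for $\eps$ bounded away from $0$, the factors involving $\eps$ are read as constants. Apart from textbook tools, the proof cites two results, both also used in~\cite{Le23}: Thorup's oracle, and the exact oracle of Long and Pettie~\cite{LP21}. We apply the latter only to graphs with $\poly(1/\eps)$ vertices. No lemma of~\cite{Le23} is used.

\subsection{Previous and Our Techniques}

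Following~\cite{Sommer11,KST13}, the core problem is to achieve \emph{additive stretch} $O(\eps D)$ in a graph of diameter at most $D$, that is, to return a number between $d_G(u,v)$ and $d_G(u,v)+O(\eps D)$. The graph is cut recursively along shortest paths~\cite{LT79,Thorup04}, and $O(1/\eps)$ \emph{portals} are placed on each path~\cite{KS98}.

The layout of our oracle is that of Gu and Xu~\cite{GX19}. In each piece of the decomposition they group the vertices into classes by their rounded distances to the portals, and keep a table indexed by pairs of classes. In a leaf piece they take the better of a route inside the piece and a route through its boundary. Their bound on the number of classes is exponential in $1/\eps$. Li and Parter~\cite{LP19} introduced VC-dimension arguments that give polynomial bounds.

From Le~\cite{Le23} we take the way to pay for the tables. If the recursion stops at pieces of size $\poly(1/\eps)$, then there are so few pieces that all tables together have linear size, and an exact oracle can handle the leaves. In Le's oracle, however, a vertex knows only its pattern of distances in its own leaf. Its pattern in an ancestor is recovered by composing patterns. This requires measuring distances on one side of a cycle, controlling how often paths cross the cycle, and mapping composed patterns back to stored ones. Since a leaf needs a table for each ancestor, leaves must have size $\poly(1/\eps)\log n$, and a second recursion of depth $O(\log^* n)$ is used to shrink them.

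We observe that nothing has to be recovered. As noted in~\cite{Le23}, the name of a class has $O(\log(1/\eps))$ bits. The names at \emph{all} $O(\log n)$ levels therefore fit in $O(\log(1/\eps))$ words, which both trade-offs can afford. Packing short fields into words is a routine device, used for planar oracles in~\cite{LW21} for example. Here it removes both the composition and the second recursion.

Once patterns are not composed, every distance to a portal can be measured in the whole graph. The number of classes is then bounded by a short argument about balls, and no hole has to be filled. During preprocessing we read distances off Thorup's oracle, as is also done for the diameter problem in~\cite{AKMR26}, and we form the classes greedily so that its errors do not increase their number. The outcome is the following.

\begin{theorem}\label{thm:additive}
Given an integer $k\ge2$, a number $D>0$, and an undirected $n$-vertex planar graph of diameter at most $D$, one can build in $O(n\,\poly(\log n,k))$ time an oracle with additive stretch $12D/k$, space $O(nS(k))$ and query time $O(Q(k))$, for either of the following choices:
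\begin{itemize}
\item[(1)] $S(k)=k^{o(1)}$ and $Q(k)=\log^{2+o(1)}k$;
\item[(2)] $S(k)=\log^{2+o(1)}k$ and $Q(k)=k^{o(1)}$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows by the scaling method of~\cite{KST13}. In place of the sparse covers used there and in~\cite{Le23}, we only need layering by distance from one vertex, in the manner of Baker~\cite{Baker94} and Thorup~\cite{Thorup04}.

\subsection{Related Work}

For fixed $\eps$, Le and Wulff-Nilsen~\cite{LW21} achieve linear space and constant query time; both of their bounds grow polynomially in $1/\eps$. Exact planar oracles with almost optimal space and query time were found by Charalampopoulos et al.~\cite{CGMW19} and improved by Long and Pettie~\cite{LP21}. Mozes and Prigan~\cite{MP26} recently reduced their construction time to $n^{1+o(1)}$; any polynomial suffices for us. Some use of exact oracles is to be expected: for integer weights in $[1,W]$ with $W=n^{O(1)}$, taking $\eps=1/(nW)$ in Theorem~\ref{thm:main}(1) and rounding down gives exact distances with $n^{1+o(1)}$ space and $\log^{2+o(1)}n$ query time.

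\section{Preliminaries}

Graphs are undirected and have non-negative edge weights. We discard loops and keep only the lightest of any parallel edges. We write $d_G$, or just $d$, for distance in $G$, and $G[U]$ for the subgraph induced by $U$. Logarithms are binary.

\paragraph{Model.} We use the word RAM with words of $\Omega(\log n)$ bits. As in earlier work, a weight or a distance takes $O(1)$ words, and arithmetic on such numbers, including $\lfloor x\rfloor$ and $\lfloor\log x\rfloor$, takes constant time. We assume no bound on the ratio between weights. A rooted tree can be preprocessed in linear time and space so that the lowest common ancestor (LCA) of two nodes, and the ancestor of a node at a given depth, are found in constant time~\cite{BF00,BF04}.

\paragraph{Known distance oracles.} We use the following two results.

\begin{theorem}[Thorup~{\cite[Theorem 3.19]{Thorup04}}]\label{thm:thorup}
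For $\eta\in(0,1]$, an $n$-vertex undirected planar graph has a $(1+\eta)$-approximate distance oracle with $O(\eta^{-1}n\log n)$ space, $O(\eta^{-1})$ query time and $O(\eta^{-2}n\log^3n)$ construction time.
\end{theorem}

\begin{theorem}[Long and Pettie~{\cite[Theorem 1.1]{LP21}}]\label{thm:exact}
An $N$-vertex planar graph has an exact distance oracle with $O(Ns(N))$ space, $O(q(N))$ query time and $N^{3/2+o(1)}$ construction time, for either of the following choices:
\begin{itemize}
\item[(1)] $s(N)=N^{o(1)}$ and $q(N)=\log^{2+o(1)}N$;
\item[(2)] $s(N)=\log^{2+o(1)}N$ and $q(N)=N^{o(1)}$.
\end{itemize}
\end{theorem}

The exact oracle returns $\infty$ for vertices in different components. Fix one of the two choices, take $s$ and $q$ to be non-decreasing and at least $1$, and put
\[
S(k)=\log k+s(3k^{16}),\qquad Q(k)=q(3k^{16}).
\]
These functions have the form required by the corresponding case of Theorem~\ref{thm:additive}.

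\paragraph{VC dimension.} A family $\mathcal F$ of sets \emph{shatters} a set $Y$ if $\{F\cap Y:F\in\mathcal F\}$ contains all subsets of $Y$. By the Sauer--Shelah lemma~\cite{Sauer72,Shelah72}, a family of subsets of $\{1,\dots,m\}$ that shatters no set of size $5$ has $O(m^4)$ members.

\section{Distance Oracles with Additive Stretch}

Let $G$, $k$ and $D$ be as in Theorem~\ref{thm:additive}, and set
\[
\delta=D/k,\qquad \lambda=k^{16}.
\]
If $n\le\lambda$, the exact oracle already proves the theorem, so assume $n>\lambda$. We begin by applying Theorem~\ref{thm:thorup} with $\eta=1/k$. For any $u,v$, it gives in $O(k)$ time an estimate $\tilde d(u,v)$ with
\begin{equation}\label{eq:estimate}
d(u,v)\le\tilde d(u,v)\le d(u,v)+\delta .
\end{equation}
This auxiliary oracle is discarded when preprocessing ends.

Section~\ref{sec:classes} builds a table for one set of portals, Section~\ref{sec:decomposition} chooses the sets of portals, and Section~\ref{sec:oracle} puts the two together.

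\subsection{Patterns and Classes}\label{sec:classes}

A \emph{ball} is a set $B(a,r)=\{v:d(a,v)\le r\}$. The next lemma is a known fact. Clique-minor arguments of this kind go back to Chepoi, Estellon, and Vax\`es~\cite{CEV07}; see also~\cite{BT15,LW24}, and~\cite{BC26} for the use of Voronoi cells. We include a proof.

\begin{lemma}\label{lm:balls}
Let $B_1,\dots,B_m$ be balls in a connected planar graph. There are $O(m^4)$ distinct sets $I(v)=\{i:v\in B_i\}$.
\end{lemma}

\begin{proof}
By the Sauer--Shelah lemma it suffices to show that no five indices are shattered. Suppose that $1,\dots,5$ are, and ignore all other balls. Write $B_i=B(a_i,r_i)$ and $g_i(v)=d(a_i,v)-r_i$, so that $v\in B_i$ if and only if $g_i(v)\le0$. Color each vertex $v$ with the least $i$ that minimizes $g_i(v)$. If $y$ lies on a shortest path from $x$ to $a_i$, then $g_i(y)=g_i(x)-d(x,y)$, while $g_\ell(y)\ge g_\ell(x)-d(x,y)$ for every $\ell$. Hence
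\begin{equation}\label{eq:monotone}
g_\ell(y)-g_i(y)\ \ge\ g_\ell(x)-g_i(x).
\end{equation}

Some vertex lies in $B_i$ alone, so color $i$ is used. By~\eqref{eq:monotone}, a shortest path from any vertex of color $i$ to $a_i$ has color $i$ throughout. So the vertices of color $i$ induce a connected subgraph containing $a_i$.

For $i\ne j$, take a vertex $x$ lying in $B_i$ and $B_j$ only. Its color is $i$ or $j$, say $i$. For the three other indices $\ell$ we have $g_j(x)\le0<g_\ell(x)$, so by~\eqref{eq:monotone}, $g_j<g_\ell$ all along a shortest path from $x$ to $a_j$. This path uses only colors $i$ and $j$, starts with $i$, and ends with $j$. Thus an edge joins the two colors. Contracting the five color classes gives a $K_5$ minor, which contradicts planarity.
\end{proof}

For a non-empty vertex set $P$, let $d(u,P,v)=\min_{p\in P}\{d(u,p)+d(v,p)\}$. By the triangle inequality, $d(u,P,v)\ge d(u,v)$.

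\begin{lemma}\label{lm:table}
Let $U,P\subseteq V(G)$ with $1\le|P|=O(k)$. In $O(|U|k^9+k^{17})$ time one can compute a map $\kappa:U\to\{1,\dots,t\}$ with $t=O(k^8)$, and a $t\times t$ table $A$, such that for all $u,v\in U$,
\[
d(u,P,v)\le A[\kappa(u),\kappa(v)]\le d(u,P,v)+10\delta .
\]
\end{lemma}

\begin{proof}
Compute $\tilde d(u,p)$ for all $u\in U$ and $p\in P$. Scan $U$ while keeping a list $x_1,x_2,\dots$ of representatives, initially empty. If the current vertex $u$ and some $x_i$ satisfy
\begin{equation}\label{eq:close}
|\tilde d(u,p)-\tilde d(x_i,p)|\le2\delta\qquad\text{for all }p\in P,
\end{equation}
set $\kappa(u)=i$. Otherwise append $u$ to the list and let $\kappa(u)$ be its position.

To bound the final length $t$ of the list, call $(\lceil d(u,p)/\delta\rceil)_{p\in P}$ the \emph{pattern} of $u$. It is determined by which of the $O(k^2)$ balls $B(p,\ell\delta)$, with $p\in P$ and $\ell\in\{0,\dots,k\}$, contain $u$. By Lemma~\ref{lm:balls} there are $O(k^8)$ patterns. If two vertices have the same pattern, then their distances to each $p$ differ by at most $\delta$, so by~\eqref{eq:estimate} they pass the test~\eqref{eq:close}. The representatives therefore have distinct patterns, and $t=O(k^8)$.

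Set $A[i,j]=\min_{p\in P}\{\tilde d(x_i,p)+\tilde d(x_j,p)\}+4\delta$. By~\eqref{eq:estimate} and~\eqref{eq:close},
\[
d(u,p)\le\tilde d(x_{\kappa(u)},p)+2\delta\le d(u,p)+5\delta .
\]
Adding the same inequalities for $v$ and minimizing over $p$ gives the claim. The scan takes $O(k^2+tk)$ time per vertex, and each table entry takes $O(k)$ time.
\end{proof}

\subsection{Portals and the Recursive Decomposition}\label{sec:decomposition}

This subsection is a version of the standard decomposition by shortest paths~\cite{LT79,Thorup04}, carried out entirely in the dual tree.

Let $T$ be a shortest path tree of $G$ with root $\rho$. Call a vertex $v$ a \emph{portal} if $v=\rho$, or if $\lfloor d(\rho,v)/\delta\rfloor$ is larger than the same quantity for the parent of $v$. A path of $T$ starting at $\rho$ contains at most $k+1$ portals. Every vertex is within distance $\delta$ of the first portal on its path to $\rho$.

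Embed $G$ in the plane and add edges to make it a triangulation. The added edges serve only to define the $2n-4$ faces, and no path or distance uses them. The duals of the edges outside $T$ form a spanning tree $T^*$ on the faces, of maximum degree at most $3$. The \emph{bag} of a face is the set of vertices on the three paths of $T$ from its corners to $\rho$. For every vertex $v$, fix a face $f_v$ that has $v$ as a corner.

\begin{lemma}\label{lm:separation}
If a face $f$ lies on the path of $T^*$ from $f_u$ to $f_v$, ends included, then every $u$--$v$ path in $G$ meets the bag of $f$.
\end{lemma}

\begin{proof}
If $f=f_u$, the bag contains $u$. Otherwise let $e^*$ be the edge of $T^*$ that leaves $f$ towards $f_u$. Its primal edge $e$ is a side of $f$, so all vertices of the unique cycle $C$ in $T+e$ are in the bag. Since $e^*$ is the only edge of $T^*$ that crosses $C$, the faces $f_u$ and $f_v$ lie on opposite sides of $C$. By the Jordan curve theorem, every path from a corner of $f_u$ to a corner of $f_v$ contains a vertex of $C$.
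\end{proof}

We now divide $T^*$ recursively into subtrees called \emph{pieces}, starting from $T^*$ itself. A \emph{neighbor} of a piece $X$ is a face outside $X$ that is adjacent to $X$ in $T^*$. Lemma~\ref{lm:pieces} shows that there are never more than two. Each piece $X$ receives a set $F_X$ of one or two faces, as follows.
\begin{itemize}
\item If $|X|\le\lambda$, then $X$ is a \emph{leaf}, and $F_X$ is its set of neighbors. This set is non-empty, as $|T^*|>\lambda$.
\item Otherwise let $c$ be a centroid of $X$, so that each component of $X-c$ has at most $|X|/2$ faces. If $X$ has at most one neighbor, let $F_X=\{c\}$. If it has two neighbors $a,b$, let $F_X=\{c,z\}$, where $z$ is the face common to the three paths of $T^*$ between $a$, $b$ and $c$. The \emph{children} of $X$ are the components of $X-F_X$.
\end{itemize}
Let $\mathcal T$ be the resulting rooted tree of pieces.

\begin{lemma}\label{lm:pieces}
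Every piece has at most two neighbors. The tree $\mathcal T$ has depth $O(\log n)$ and $O(n/\lambda)$ nodes, and it can be built in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
The root has no neighbor. If $X$ has at most one, its children have at most two. Suppose that $X$ has two neighbors $a,b$. The $a$--$c$ path lies in $X\cup\{a\}$ and the $b$--$c$ path lies in $X\cup\{b\}$, so $z\in X$. The neighbors of a child are among $a,b,c,z$. At most one of them differs from $z$, since otherwise the child would connect two of $a,b,c$ while avoiding $z$.

A child is at most half as large as its parent, and each split takes $O(|X|)$ time. This gives the depth and the running time. It also shows that, for each $i\ge0$, the pieces with size in $(2^i\lambda,2^{i+1}\lambda]$ are pairwise disjoint, so there are at most $2n/(2^i\lambda)$ of them. Hence at most $4n/\lambda$ pieces are split, and each has at most six children.
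\end{proof}

\subsection{The Oracle: Proof of Theorem~\ref{thm:additive}}\label{sec:oracle}

\subsubsection{The Construction}

For a piece $X$, let $V_X=\{v:f_v\in X\}$, and let $P_X$ be the set of portals in the bags of the faces in $F_X$. Then $|V_X|\le3|X|$ and $1\le|P_X|\le6(k+1)$. Let $X_v$ be the smallest piece containing $f_v$. The pieces $X$ with $v\in V_X$ are $X_v$ and its ancestors, so there is at most one at each depth.

\begin{tcolorbox}
\textsc{The additive oracle}

\smallskip
\textbf{Step 1.} Store the tree $\mathcal T$ (without the contents of the pieces), the depths of its nodes, an LCA structure, and a pointer from each vertex $v$ to $X_v$.

\smallskip
\textbf{Step 2.} For every piece $X$, apply Lemma~\ref{lm:table} to $V_X$ and $P_X$ to get $\kappa_X$ and $A_X$. Store $A_X$.

\smallskip
\textbf{Step 3.} For every vertex $v$, store a bit string made of fields of a common width $O(\log k)$. Field $i$ holds $\kappa_X(v)$, where $X$ is the piece of depth $i$ with $v\in V_X$.

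\smallskip
\textbf{Step 4.} For every leaf $X$, store the exact oracle of Theorem~\ref{thm:exact} for $G[V_X]$.
\end{tcolorbox}

\paragraph{Answering a query.} Given $u$ and $v$, let $X$ be the LCA of $X_u$ and $X_v$. Read $\kappa_X(u)$ and $\kappa_X(v)$ from the two strings. If $X$ is not a leaf, return $A_X[\kappa_X(u),\kappa_X(v)]$. If $X$ is a leaf, return the minimum of this entry and $d_{G[V_X]}(u,v)$.

\subsubsection{Query time and stretch analysis}

Since $k<n$, a field spans $O(1)$ words and is read with $O(1)$ shifts and masks. A query thus takes constant time plus at most one exact query in a graph with at most $3\lambda$ vertices, for a total of $O(Q(k))$.

Both candidate answers are at least $d(u,v)$. For the upper bound, let $W$ be a shortest $u$--$v$ path in $G$. If $X$ is a leaf and $W$ stays in $V_X$, the answer is exact. In the two remaining cases, $W$ meets the bag of a face in $F_X$:
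\begin{itemize}
\item If $X$ is not a leaf, then $f_u$ and $f_v$ lie in $X$ but not in a common child. The path of $T^*$ between them therefore contains a face of $F_X$. Apply Lemma~\ref{lm:separation} to $W$.
\item If $X$ is a leaf and $W$ has a vertex $x\notin V_X$, then the path of $T^*$ from $f_u$ to $f_x$ leaves $X$, so it contains a face of $F_X$. Apply Lemma~\ref{lm:separation} to the part of $W$ from $u$ to $x$.
\end{itemize}
So some vertex of $W$ is within distance $\delta$ of a portal in $P_X$, and $d(u,P_X,v)\le d(u,v)+2\delta$. By Lemma~\ref{lm:table}, the answer is at most $d(u,v)+12\delta$.

\subsubsection{Space analysis}

Step 1 takes $O(n)$ words. Step 2 stores $O(n/\lambda)$ tables with $O(k^{16})=O(\lambda)$ entries each, which is again $O(n)$ words. A string in Step 3 has $O(\log n\log k)$ bits and so occupies $O(\log k)$ words. The sets $V_X$ of the leaves are disjoint and have size at most $3\lambda$, so Step 4 takes $O(n\,s(3\lambda))$ words. The total is $O(nS(k))$.

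\subsubsection{Preprocessing}

The auxiliary oracle takes $O(nk^2\log^3n)$ time, and $T$, $T^*$ and $\mathcal T$ take $O(n\log n)$ time. One traversal of $T$ gives each vertex other than $\rho$ a pointer to the nearest portal strictly above it. After that, each $P_X$ is listed in $O(k)$ time. Since $\sum_X|V_X|=O(n\log n)$, Steps 2 and 3 take $O(nk^9\log n+(n/\lambda)k^{17})$ time. Step 4 takes $\poly(k)$ time per leaf. This completes the proof of Theorem~\ref{thm:additive}.\qed

\section{Distance Oracles with Multiplicative Stretch: Proof of Theorem~\ref{thm:main}}

We first replace the bound on the diameter by a bound on the queried distance.

\begin{lemma}\label{lm:scale}
Given an $n$-vertex planar graph $H$, an integer $k\ge2$ and $r>0$, one can build in $O(n\,\poly(\log n,k))$ time a structure of size $O(nS(k))$ with the following property. Given $u,v$ with $d_H(u,v)\le r$, it returns in $O(Q(k))$ time a number between $d_H(u,v)$ and $d_H(u,v)+96r/k$.
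\end{lemma}

\begin{proof}
By treating components separately, assume that $H$ is connected. Fix a vertex $\rho$, let $h(v)=d_H(\rho,v)$, and for integers $i\ge0$ define the layers
\[
L_i=\{v:(i-1)r\le h(v)<(i+2)r\}.
\]
For each non-empty $L_i$, form a graph $H_i$ as follows. Delete the vertices with $h\ge(i+2)r$. The vertices with $h<(i-1)r$, if there are any, induce a connected subgraph containing $\rho$. Contract them into one vertex $z$, and give every edge at $z$ weight $r$.

The graph $H_i$ is planar. A shortest path of $H$ from $v\in L_i$ to $\rho$ travels less than $3r$ inside $L_i$ before it either ends or steps into the contracted set. So all of $H_i$ is within $4r$ of $z$, or of $\rho$ if there is no $z$. We build the oracle of Theorem~\ref{thm:additive} for $H_i$ with $D=8r$.

Each vertex $v$ lies in at most three layers, and it stores $\lfloor h(v)/r\rfloor$ and pointers to its copies. Each $H_i$ is obtained by scanning the edges incident to $L_i$. The graphs $H_i$ have total size $O(n)$, and the space and time bounds follow.

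To answer $(u,v)$, query $H_i$ for $i=\lfloor h(u)/r\rfloor$. A shortest $u$--$v$ path of $H$ stays within distance $r$ of $u$, hence in $L_i$. A $u$--$v$ path of $H_i$ either is a path of $H$, or passes through $z$ and has length at least $2r$. Thus $d_{H_i}(u,v)=d_H(u,v)$, and the error is at most $12\cdot8r/k$.
\end{proof}

If the ratio between weights is polynomial in $n$, then $O(\log n)$ values of $r$ cover all distances. For arbitrary weights we contract light edges, as in~\cite{KST13}, and locate the contracted vertices by ancestor queries, as in~\cite{LW21}.

Let $G$ be a connected planar graph with $n\ge2$ vertices and positive weights, and let $M$ be the least power of two that is at least $n^2$. For $j\in\mathbb Z$, a \emph{$j$-cluster} is a component of the spanning subgraph formed by the edges of weight at most $M^j$. Obtain the planar graph $G_j$ from $G$ by deleting the edges heavier than $M^{j+3}$, contracting every $j$-cluster, and discarding loops and then isolated vertices. The edges of $G_j$ have weights in $(M^j,M^{j+3}]$. Hence each edge of $G$ appears in at most three of these graphs, and
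\begin{equation}\label{eq:total}
\textstyle\sum_j|V(G_j)|=O(n).
\end{equation}

\begin{lemma}\label{lm:contract}
In $O(n\log n)$ time one can build the non-empty graphs $G_j$ and a structure of size $O(n)$ with the following property. Given $u\ne v$, it finds in constant time a graph $G_j$ and vertices $u',v'$ of $G_j$ such that
\[
M^{j+1}<d_G(u,v)<M^{j+3}\qquad\text{and}\qquad d_{G_j}(u',v')\le d_G(u,v)\le d_{G_j}(u',v')+nM^j .
\]
\end{lemma}

\begin{proof}
Let $j$ be the largest integer such that $u$ and $v$ lie in different $(j+1)$-clusters, and let $u',v'$ be their $j$-clusters. Every $u$--$v$ path has an edge heavier than $M^{j+1}$, and some $u$--$v$ path has no edge heavier than $M^{j+2}$. This gives the first pair of inequalities.

In particular, no edge of a shortest $u$--$v$ path is heavier than $M^{j+3}$. So for $i\in\{j,j+1\}$ the two distinct $i$-clusters of $u$ and $v$ are not isolated, and are vertices of $G_i$. For the same reason, $d_{G_j}(u',v')\le d_G(u,v)$. Conversely, a shortest $u'$--$v'$ path of $G_j$ extends to a simple $u$--$v$ path of $G$ by adding fewer than $n$ edges inside $j$-clusters, each of weight at most $M^j$. This gives the second pair.

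To find $u'$ and $v'$, we store a tree. Its nodes are a root, the pairs $(i,C)$ with $C$ a vertex of $G_i$, and a leaf $(-\infty,\{x\})$ for each vertex $x$ of $G$. The parent of $(i,C)$ is the node $(i',C')$ with $C\subseteq C'$ and $i'>i$ least, or the root if there is none. By~\eqref{eq:total} the tree has size $O(n)$. Since clusters are nested, the path from the leaf of $x$ to the root visits exactly the pairs whose cluster contains $x$, in increasing order of $i$. An $i$-cluster containing $u$ contains $v$ if and only if $i\ge j+2$. Therefore $(j,u')$ and $(j,v')$ are the ancestors of the leaves of $u$ and $v$ that lie exactly two levels below their LCA. One LCA query and two ancestor queries find them.

For the construction, sort the edges by weight. Go in increasing order through the $O(n)$ indices $i$ for which some weight lies in $(M^i,M^{i+3}]$. Maintain the $i$-clusters by union--find, and read $G_i$ off the edges in that weight range. Each cluster keeps a list of the parentless tree nodes inside it, and lists are concatenated when clusters merge. A new node $(i,C)$ becomes the parent of the nodes in the list of $C$ and replaces them in that list. At the end, the remaining parentless nodes are attached to the root. All this takes $O(n\log n)$ time.
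\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After contracting the edges of weight zero and treating components separately, we may assume that $G$ is connected and has positive weights. Let $k=\lceil400/\eps\rceil$. If $n\le k$, the exact oracle of Theorem~\ref{thm:exact} meets all the bounds, so assume $n>k$.

Store the structure of Lemma~\ref{lm:contract} and the $2$-approximate oracle for $G$ from Theorem~\ref{thm:thorup}. For every non-empty $G_j$, store an array holding the structure of Lemma~\ref{lm:scale} for $G_j$ and each of the $O(\log n)$ powers of two $r\in[M^{j+1},4M^{j+3}]$. By~\eqref{eq:total}, the space is $O(n\log n\cdot S(k))$ and the construction time is $O(n\,\poly(\log n,k))$.

Consider a query $(u,v)$ and write $d=d_G(u,v)$. If $u=v$, return $0$. Otherwise get $G_j,u',v'$ from Lemma~\ref{lm:contract}. Round the $2$-approximation of $d$ up to a power of two $r$, so that $d\le r<4d$. The structure for $G_j$ and $r$ has been stored, and $d_{G_j}(u',v')\le d\le r$. Query it with $(u',v')$, add $nM^j$, and return the sum. This takes $O(Q(k))$ time.

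By Lemmas~\ref{lm:scale} and~\ref{lm:contract}, the result is at least $d$. Since $nM^j\le M^{j+1}/n<d/k$, it is at most
\[
d+\frac{96r}{k}+nM^j\ \le\ d+\frac{384d}{k}+\frac dk\ \le\ (1+\eps)d .
\]
As $k=\Theta(1/\eps)$, the two choices of $S$ and $Q$ give the two parts of the theorem.
\end{proof}

\end{document}
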